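\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rmk}[tm]{Remark}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[Prescribed nilpotent $p$-curvature]{Connections with prescribed nilpotent $p$-curvature\\ on a general bundle over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a smooth projective curve of genus at least two over an algebraically closed field of odd characteristic $p$. We prove that a general vector bundle of degree zero carries a connection whose $p$-curvature is nilpotent of a prescribed Jordan type at every point, provided that the Jordan blocks have size at most $(p+1)/2$. We prove the analogous result for simple groups and for the nilpotent orbits that are regular in a Levi subalgebra. The curve is arbitrary, and the bounds on $p$ do not involve the genus. The case of rank two is a conjecture of Pham and Pauly. The proof combines two specializations, one to Higgs bundles and one to Frobenius pull-backs.
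\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $X$ be a connected smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F:X\to X'$ be the relative Frobenius morphism. Non abelian Hodge theory in characteristic $p$ (\cite{OV,Gr,CZ}) identifies the cone of nilpotent Higgs bundles on $X'$ with the space of connections on $X$ with nilpotent $p$-curvature. The irreducible components of both spaces have the dimension of the moduli space of bundles.

The identification does not preserve the underlying bundles. A general bundle has no nonzero nilpotent Higgs field (\cite{Lau}). On the side of connections, one is led to the following question: \emph{which nilpotent orbits occur as the $p$-curvature of a connection on a general bundle?}

The zero orbit occurs, because Frobenius pull-back is dominant (\cite{Os,MP}). For $SL_2$, Pham and Pauly \cite[Prop.~1.4]{PP} prove that some component with nonzero $p$-curvature dominates the moduli space of bundles. Their argument is a count of lengths and does not say which component. They conjecture that the components with nowhere vanishing $p$-curvature dominate (\cite[Conj.~7.1, Prop.~7.2]{PP}), and they leave higher rank for future work. Dominance is not automatic: it fails for some components as soon as $g>2p+1$ (Remark \ref{fails}).

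In this paper we answer the question in arbitrary rank, under a bound on $p$ that depends only on the size of the Jordan blocks. We assume throughout that $p$ is odd. The results are as follows.

\smallskip
{\bf Theorem \ref{main} (Prescribed nilpotent $p$-curvature).}
Let $G$ and the nilpotent orbit $\mathbb O\subset\g=\mathrm{Lie}\,G$ be as in one of the following cases.
\begin{enumerate}
\item[(a)] $G=GL_r$, and $\mathbb O$ has Jordan type $\lambda_1\geq\lambda_2\geq\cdots$, with $p>2\lambda_1-2$.
\item[(b)] $G$ is simple and simply connected, with Coxeter number $h$ and $p>2h-2$, and $\mathbb O$ contains a regular nilpotent element of a Levi subalgebra.
\end{enumerate}
Then a general $G$-bundle on $X$, of degree zero in case (a), carries a connection whose $p$-curvature lies in $\mathbb O$ at every point of $X$.

Case (b) includes the regular orbit of every simple group. In case (a), the rank may be larger than $p$.

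\smallskip
{\bf Proposition \ref{isolated} (Isolated connections).}
Take a general $SL_2$-connection with nowhere vanishing nilpotent $p$-curvature, and induce it along a principal homomorphism $SL_2\to G$, with $G$ as in (b). The result is isolated among the connections with nilpotent $p$-curvature on the same $G$-bundle. This is the main step in passing from rank two to arbitrary rank.

\smallskip
{\bf Proposition \ref{theta} (Theta divisors).}
For the same general connection and for $c<p$, the sheaf of locally exact forms with values in its $c$-th symmetric power has a theta divisor. The case $c=0$ is a theorem of Raynaud. This is what allows us to pass from a Levi subgroup to $G$.

\smallskip
{\bf Theorem \ref{ranktwo} (Rank two).}
Each component of the space of $SL_2$-connections with nowhere vanishing nilpotent $p$-curvature dominates the moduli space of bundles. This is the conjecture of Pham and Pauly, and it is the starting point of the proof. Such a component parametrizes the inverse Cartier transforms of one uniformizing Higgs bundle, taken with respect to all the liftings of the curve to $W_2(k)$ (\cite[Lm.~1.1, Prop.~1.2]{PP}).

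\subsection{Notation and conventions}\label{notation}$\;$

{\bf Curves and bundles.} We write $\omega$ and $\omega'$ for the canonical bundles of $X$ and $X'$, and $\kappa$ and $\kappa'$ for theta characteristics on them. We set
\[
n:=3g-3 .
\]
The stack of $G$-bundles on $X$ is denoted by $\Bun_G$. A property holds for a general point of an irreducible stack if it holds on a dense open substack.

{\bf Connections.} The connections on a $G$-bundle $P$ form an affine space $\Conn(P)$, possibly empty. A $t$-connection $D$ satisfies $D(fs)=t\,df\otimes s+fDs$. It is a Higgs field if $t=0$ and a connection if $t=1$. Its $p$-curvature is the section $\psi$ of $\ad P\otimes F^*\omega'$ given by
\[
\psi(\partial)=D_\partial^{\,p}-t^{p-1}D_{\partial^p}
\]
(\cite{LP,CZ}). Nilpotence of $\psi$ is a closed condition in families, and for $t=0$ it is equivalent to nilpotence of the Higgs field. Nilpotent orbits are stable under scaling, so it makes sense to ask that $\psi$ lie in $\mathbb O$ at a point of $X$. On an $SL_2$-bundle, Higgs fields and connections are understood to be trace-free.

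\subsection{Reminder on opers, exact forms and nilpotent orbits}\label{reminder}$\;$

An \emph{oper} is an $SL_2$-connection $(E,\nabla)$ with a line subbundle $\kappa\subset E$ such that $\nabla$ induces an isomorphism $\kappa\to(E/\kappa)\otimes\omega$. Then $\kappa$ is a theta characteristic.

\begin{fact}[{\bf Mochizuki} {\cite[Ch.~II, Thm.~2.3 and \S3]{Mo}}]\label{moch}
For a smooth family of curves of genus $g$ in characteristic $p$ with a fixed theta characteristic, the scheme of opers with nilpotent $p$-curvature is finite over the base. Every curve in a dense open subset of the moduli space of curves carries an oper whose $p$-curvature is nilpotent and nowhere vanishing.
\end{fact}

\begin{fact}[{\bf Raynaud} {\cite[Thm.~4.1.1]{Ra}}]\label{ray}
Let $B:=F_*\m O_X/\m O_{X'}$. Then $\chi(B)=0$, and $H^0(X',B\otimes A)=0$ for general $A\in\Pic^0(X')$.
\end{fact}

{\bf Principal homomorphisms.} We write $\Sym^c$ for the $c$-th symmetric power of the standard representation of $SL_2$. A rational $SL_2$-module whose weights are all $<p$ is a direct sum of modules $\Sym^c$. For $c<p$, a nonzero nilpotent element of $\mathfrak{sl}_2$ with kernel $kx$ acts on $\Sym^c$ with kernel $kx^c$ and image $x\cdot\Sym^{c-1}$.

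\begin{fact}[{\cite[\S2]{Se}, \cite{Ve}, \cite[\S7]{Ja}}]\label{principal}
Let $G$ be simple and simply connected, with exponents $1=m_1<m_2\leq\dots\leq m_l=h-1$, and let $p>2h-2$. There is a homomorphism $\rho:SL_2\to G$, called principal, that sends a nonzero nilpotent element to a regular nilpotent element $e\in\g$. Under $\rho$,
\[
\g=\mathfrak{sl}_2\oplus\mathfrak m,\qquad \mathfrak m=\bigoplus_{i\geq2}\Sym^{2m_i}.
\]
The nilpotent cone is the zero set of $l$ homogeneous invariant polynomials $f_i$, whose differentials at $e$ are linearly independent.
\end{fact}

The common kernel of these differentials contains $[e,\g]$. Both spaces have codimension $l$, so they are equal.

{\bf Levi subgroups.} Let $(G,\mathbb O)$ be as in (a) or (b). Choose a Levi subgroup $L$ such that $\mathbb O$ contains the regular nilpotent elements of its Lie algebra $\mathfrak l$. In case (a) this is $\prod GL_{\lambda_i}$. Let $T$ be the connected center of $L$, and let $L_i$ be the simple factors of its derived group, which are simply connected. Let $\rho:SL_2\to\prod L_i$ be the product of the principal homomorphisms, let $U\subset SL_2$ be the upper unipotent subgroup, and let $e\in\mathbb O$ be the image of a generator of its Lie algebra.

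\begin{lm}\label{levi}
\begin{enumerate}
\item The $SL_2\times T$-module $\g$ is a direct sum of modules $\Sym^c\otimes\mu$, where $c<p$ and $\mu$ is a character of $T$. The summands with $\mu$ trivial add up to $\mathfrak l$.
\item The isogeny $T\times\prod L_i\to L$ is \'etale, and Fact \ref{principal} applies to each $L_i$.
\item The centralizer $Z$ of $e$ in $G$ is smooth, and it commutes with $\rho(U)$.
\end{enumerate}
\end{lm}
\begin{proof}
The weights of $SL_2$ on $\g$ are the same as in characteristic zero. They are at most $2\lambda_1-2$ in case (a) and at most $2h-2$ in case (b). This gives (1).

The Coxeter number of $L_i$ is at most $\lambda_1$, resp.\ $h$, and it bounds the primes dividing the order of the center of $L_i$. This gives (2).

Centralizers are smooth for $GL_r$ and in very good characteristic (\cite[\S2]{Ja}). By (1), the elements of $\rho(U)$ act on $\g$ by polynomials in $\ad\,e$. In case (b), the commutators of $\rho(U)$ with $Z(k)$ therefore lie in the finite center of $G$, and they are trivial because $U$ is connected. In case (a), the elements of $\rho(U)$ are polynomials in $e$.
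\end{proof}

\subsection{The stacks we use in rank two}\label{stacks}$\;$

{\bf The Hodge stack.} Let $\m M\to\mathbb A^1$ be the stack of $t$-connections on $SL_2$-bundles which are stable, i.e.\ whose invariant line subbundles have negative degree (\cite{La}). It is a Deligne--Mumford stack with stabilizers $\pm1$. Its fibers are denoted by $\m M_t$. The group $\Gm$ acts by rescaling $(t,D)$, and this identifies the locus $t\neq0$ with $\Gm\times\m M_1$; cf.\ \cite[\S1.3]{dCZ}.

{\bf Nilpotent Higgs bundles.} For $1\leq a\leq g-1$, let $\m N_a$ be the stack of triples $(M,u,\xi)$, where $M$ is a line bundle of degree $-a$, $u$ is a nonzero section of $M^2\omega$, and $\xi\in H^1(M^2)$. The class $\xi$ defines an extension
\[
0\to M\to E\to M^{-1}\to0,
\]
and $u$ defines a nilpotent Higgs field on $E$ with kernel $M$. Every point of $\m M_0$ with nonzero nilpotent Higgs field arises in this way.

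The pair $(M,u)$ is determined, up to a finite \'etale ambiguity, by the divisor of $u$, which has degree $2g-2-2a$. Since $h^1(M^2)=g-1+2a$, the stack $\m N_a$ is smooth of dimension $n$.

The Higgs field is nowhere vanishing exactly when $a=g-1$. In this case $M=\kappa^{-1}$ for a theta characteristic $\kappa$. We denote the corresponding locus by $\m U_\kappa\subset\m M_0$. It is irreducible of dimension $n$, and it is open in the nilpotent cone.

{\bf Nilpotent connections.} Let $N'$ be a line bundle of negative degree on $X'$, and give $N=F^*N'$ its canonical connection. The extensions of connections of $N^{-1}$ by $N$ are classified by $H^1_{dR}(X,N^2)$. The Cartier isomorphism gives an exact sequence
\begin{equation}\label{conj}
0\to H^1(X',N'^2)\to H^1_{dR}(X,N^2)\to H^0(X',N'^2\omega')\to0 .
\end{equation}
The first map is Frobenius pull-back, and the second is the $p$-curvature, up to sign.

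Suppose that the $p$-curvature $\psi$ of an $SL_2$-connection is nilpotent and nowhere vanishing. Its kernel is horizontal and has zero $p$-curvature, so it is of the form $F^*N'$. Since $\psi$ is horizontal, it trivializes $N'^2\omega'$. Thus $N'=\kappa'^{-1}$ for a theta characteristic $\kappa'$. We denote the corresponding locus by $\m R_{\kappa'}\subset\m M_1$. By (\ref{conj}), its points are parametrized by the complement of a hyperplane in $\mathbb PH^1_{dR}(X,N^2)=\mathbb P^n$. It is irreducible of dimension $n$.

\section{Rank two and the theta divisor}\label{two}

{\bf Notation in \S\ref{two}.} For a theta characteristic $\kappa$, we let $\Theta_\kappa\subset\Bun_{SL_2}$ be the closure of the image of $\m U_\kappa$. We first study its general point. We then show that $\m R_{\kappa'}$ specializes to some $\m U_\kappa$ inside the Hodge stack. Both steps are used again in \S\ref{higher}.

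\subsection{Higgs fields on a general point of $\Theta_\kappa$}$\;$

The next lemma is a tangent space version, valid in odd characteristic, of the description of the nilpotent cone by conormal varieties; cf.\ \cite{Lau,PaP}.

\begin{lm}[{\bf One nilpotent direction}]\label{unique}
Let $(E,\theta)$ be a general point of $\m U_\kappa$, and let $M=\ker\theta$. Then $E$ is stable, and:
\begin{enumerate}
\item every Higgs field on $E$ that preserves $M$ is a multiple of $\theta$;
\item $\Theta_\kappa$ has codimension one in $\Bun_{SL_2}$;
\item every nilpotent Higgs field on $E$ is a multiple of $\theta$.
\end{enumerate}
\end{lm}
\begin{proof}
A line subbundle of $E$ of degree $\geq0$ is a lift of $\kappa(-D)\subset E/M$, with $D$ effective of degree at most $g-1$. Such a lift exists only if $\xi$ lies in the kernel of $H^1(\kappa^{-2})\to H^1(\kappa^{-2}(D))$. These kernels sweep out a set of dimension at most $2g-2<n$. Thus $E$ is stable.

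Now let $(M,u,\xi)$ be a general point of any component of any $\m N_a$, with underlying bundle $E$. Let $\nu\in H^0(\End_0E\otimes\omega)$.

{\bf CLAIM 1:} \emph{If $\nu$ preserves $M$ and acts on it by a form $\alpha=u\delta$, with $\delta\in H^0(M^{-2})$, then $\alpha=0$.}

The trace-free endomorphisms preserving $M$ form an extension of $\m O_X$ by $M^2$ with class $\pm2\xi$. Hence $\alpha\xi=0$ in $H^1(M^2\omega)$. By Serre duality, $\delta$ lies in the kernel of the bilinear form $\langle\xi,u\delta\delta'\rangle$ on $H^0(M^{-2})$.

Choose $h^0(M^{-2})$ points at which $u\neq0$ and which impose independent conditions on $H^0(M^{-2})$. If $\xi\in H^0(M^{-2}\omega)^\vee$ is the sum of the evaluations at these points, then the form is diagonal and nondegenerate. It is therefore nondegenerate for general $\xi$, and CLAIM 1 follows.

{\bf CLAIM 2:} \emph{If $\nu$ is orthogonal to the image of the tangent space of $\m N_a$ in $H^1(\End_0E)$, then $\nu(M)=0$.}

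Orthogonality to the variations of $\xi$ says that the component of $\nu$ in $H^0(M^{-2}\omega)$ vanishes. So $\nu$ preserves $M$, and acts on it by some $\alpha\in H^0(\omega)$. The pairing of $\nu$ with a deformation of the pair $M\subset E$ is twice the pairing of $\alpha$ with the deformation of $M$. By varying the divisor of $u$, we see that $\alpha$ vanishes on this divisor, i.e.\ that $\alpha=u\delta$. CLAIM 2 now follows from CLAIM 1.

We return to $\m U_\kappa$. Here $u$ vanishes nowhere, so by CLAIM 1 a Higgs field preserving $M$ lies in $H^0(M^2\omega)=k\theta$. This is (1). By CLAIM 2 and (1), the differential of $\m U_\kappa\to\Bun_{SL_2}$ has generic rank at least $n-1$. The fibers contain the orbits of the scaling of $\theta$, so (2) follows.

Suppose that (3) fails. Then, for some $a$, the pairs $(E,\varphi)\in\m N_a$ with $E$ general in $\Theta_\kappa$ and $\varphi\notin k\theta$ dominate $\Theta_\kappa$. Since $\varphi$ can be rescaled, they form a set of dimension $n$, which is dense in a component of $\m N_a$. Let $\nu\neq0$ be a conormal vector to $\Theta_\kappa$ at a general point $E$. By CLAIM 2, applied to this component and to $\m U_\kappa$, the field $\nu$ kills both $\ker\varphi$ and $\ker\theta$. The two kernels thus coincide, and this contradicts (1).
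\end{proof}

\subsection{Odd symmetric powers on $\Theta_\kappa$}$\;$

\begin{pr}[{\bf Vanishing on $\Theta_\kappa$}]\label{vanish}
\begin{enumerate}
\item Every semistable $SL_2$-bundle $E$ with $H^0(E\otimes\kappa)\neq0$ lies in $\Theta_\kappa$. In particular, $\Theta_\kappa$ contains direct sums of line bundles of degree zero.
\item Let $j\geq2$ and $2j<p$. Then $H^0(\Sym^{2j-1}E\otimes\kappa)=0$ for general $E\in\Theta_\kappa$.
\end{enumerate}
\end{pr}
\begin{proof}
(1) Since $\chi(E\otimes\kappa)=0$, every component of the locus in question has dimension at least $n-1$. A section of $E\otimes\kappa$ with zero divisor $D$ of degree $d$ exhibits $E$ as an extension of $\kappa(-D)$ by $\kappa^{-1}(D)$. The stack of bundles with such a section, taken up to scalars, has dimension
\[
d-\chi(\kappa^{-2}(2D))-1=n-1-d .
\]
At the general point of each component we therefore have $d=0$, and such bundles come from $\m U_\kappa$.

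(2) Let $W\subset\Pic^0(X)$ be the symmetric theta divisor formed by the $A$ with $H^0(A\kappa)\neq0$, and let $A$ be a general point of $W$. Then $H^0(A\kappa)$ and $H^0(A^{-1}\kappa)$ are lines, with generators $s_+$ and $s_-$.

We have $A^i\notin W$ for $2\leq|i|<p$. Otherwise, $[i]^*W$ would contain $W$, and hence its $i^{2g}$ distinct translates by the $i$-torsion points. This is impossible, because $[i]^*W$ is numerically equivalent to $i^2W$.

Let $E_0=A\oplus A^{-1}$, and let $(S,0)$ be a smooth chart of $\Bun_{SL_2}$ at $E_0$. Let $j\geq1$ and $2j<p$. By the previous paragraph, the cohomology of $\Sym^{2j-1}E_0\otimes\kappa$ comes from the two summands $A^{\pm1}\kappa$. Near $0$, the cohomology of $\Sym^{2j-1}E\otimes\kappa$ is thus computed by a $2\times2$ matrix vanishing at $0$. Its linear part is the cup product with the Kodaira--Spencer class
\[
(\xi_+,\xi_0,\xi_-)\in H^1(A^2)\oplus H^1(\m O_X)\oplus H^1(A^{-2}).
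\]
The two summands correspond to the monomials $x^jy^{j-1}$ and $x^{j-1}y^j$. The operators $x\partial_y$ and $y\partial_x$ take one to $j$ times the other. The linear part is therefore
\[
\begin{pmatrix}\beta_0&j\beta_+\\ j\beta_-&-\beta_0\end{pmatrix},\qquad
\beta_0=\langle\xi_0,s_+s_-\rangle,\quad\beta_\pm=\langle\xi_\pm,s_\mp^2\rangle ,
\]
and the three linear forms $\beta_0,\beta_+,\beta_-$ are independent. So the determinant $\Delta_j\in\m O_{S,0}$ of the matrix has initial form $-(\beta_0^2+j^2\beta_+\beta_-)$.

The initial form of $\Delta_1$ is irreducible, so $\Delta_1$ is a prime element. By (1), its zero set lies over $\Theta_\kappa$. If (2) failed for $j$, then $\Delta_j$ would vanish on this zero set, and $\Delta_1$ would divide $\Delta_j$. Comparing initial forms, we would get $j^2=1$ in $k$. But $0<j-1<j+1<p$.
\end{proof}

\subsection{Specialization to Higgs bundles}$\;$

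\begin{lm}[{\bf An oper in the closure}]\label{oper}
For every $\kappa'$, the closure of $\m R_{\kappa'}$ in $\m M_1$ contains an oper.
\end{lm}
\begin{proof}
Opers are stable, since an invariant line subbundle maps nontrivially to $E/\kappa$. Tensoring with the Frobenius pull-back of a line bundle of order two preserves opers and permutes the $\m R_{\kappa'}$ transitively. It is thus enough to treat one $\kappa'$.

We use Fact \ref{moch}. After a finite base change, we obtain a smooth family of curves over $k[[s]]$ with special fiber $X$, and an oper on it whose $p$-curvature is nilpotent, and nowhere vanishing on the generic fiber. Theta characteristics extend uniquely over $k[[s]]$. On the generic fiber, the oper lies in the locus $\m R_{\kappa'}$ for some $\kappa'$.

Let $\m W$ be the closure of this locus in the relative stack of stable connections. It is flat over $k[[s]]$, so its special fiber $\m W_0$ has pure dimension $n$. Moreover, $\m W_0$ contains an oper on $X$.

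By semicontinuity, every $(E,\nabla)\in\m W_0$ receives a nonzero horizontal map from $F^*\kappa'^{-1}$. By Cartier descent, the saturation of its image is $F^*(\kappa'^{-1}(D))$, with $D$ an effective divisor on $X'$. By stability, $d:=\deg D\leq g-2$, and the extension is not split. By (\ref{conj}), the connections with a given $D$ form a family of dimension at most
\[
n-2d+h^0(2D)-1 .
\]
Let $d\geq1$. Clifford's theorem gives $h^0(2D)\leq d+1$. Equality forces $X'$ to be hyperelliptic and $2D$ to be a multiple of the hyperelliptic class, which fails for general $D$. As $D$ varies in its $d$-dimensional family, we thus obtain a set of dimension at most $n-1$.

It follows that $d=0$ at the general point of each component of $\m W_0$. Hence $\m W_0$ lies in the closure of $\m R_{\kappa'}$.
\end{proof}

Let $\m H\subset\m M$ be the closure of $\Gm\cdot\m R_{\kappa'}$. It is irreducible of dimension $n+1$, and its points have nilpotent $p$-curvature.

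\begin{pr}[{\bf The fiber of $\m H$ at $t=0$}]\label{limit}
There is a theta characteristic $\kappa$ with $\m U_\kappa\subset\m H$.
\end{pr}
\begin{proof}
Let $(E,\nabla,\kappa)$ be an oper as in Lemma \ref{oper}. By the Rees construction, the points $(E,t\nabla)$ of $\m H$ specialize at $t=0$ to the associated graded Higgs bundle on $\kappa\oplus\kappa^{-1}$, which lies in $\m U_\kappa$. The fiber of $\m H$ at $t=0$ has pure dimension $n$ and lies in the nilpotent cone. Since $\m U_\kappa$ is open in this cone and irreducible of dimension $n$, the fiber contains $\m U_\kappa$.
\end{proof}

\subsection{Dominance in rank two}$\;$

\begin{tm}[{\bf Rank two}]\label{ranktwo}
For every $\kappa'$, the forgetful morphism $\m R_{\kappa'}\to\Bun_{SL_2}$ is dominant, hence generically quasi-finite.
\end{tm}
\begin{proof}
Suppose it is not dominant. The closure of its image is irreducible, and by Proposition \ref{limit} it contains the divisor $\Theta_\kappa$. So it is equal to $\Theta_\kappa$.

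Let $(E,\theta)\in\m U_\kappa$ be general, and let $M=\ker\theta$. The fiber over $E$ has positive dimension, so there is an irreducible closed curve $\Gamma\subset\Conn(E)$ whose general point lies in $\m R_{\kappa'}$. We show that $M$ is horizontal for all the connections in $\Gamma$. This is a contradiction: the only horizontal line subbundle of a point of $\m R_{\kappa'}$ is $\ker\psi$, which has degree $-p(g-1)$, while $\deg M=-(g-1)$.

The second fundamental form of $M$ is a morphism $\Gamma\to H^0(M^{-2}\omega)$. It is enough to prove that it tends to zero along every branch of $\Gamma$ at infinity.

Fix $\nabla_0\in\Conn(E)$ and a complement $V$ to $k\theta$ in $H^0(\End_0E\otimes\omega)$. A branch at infinity is a connection
\[
\nabla=\nabla_0+u\theta+\varphi,\qquad u\in k((s)),\quad\varphi\in V((s)),\quad\max(|u|,|\varphi|)>1,
\]
where $|\cdot|$ is the $s$-adic norm. We may replace $s$ by a square root when needed. Let $z$ be a separating element of $k(X)$, and write $\nabla$ also for the operator $\nabla_{d/dz}$ over $k(X)((s))$. We have $|f'|\leq|f|$ for every $f$ in this field. Nilpotence of the $p$-curvature reads $\nabla^{2p}=0$, and it has the following consequence.

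\begin{itemize}
\item[$(*)$] If $\tau\in k((s))$ has $|\tau|>1$, and $\tau^{-1}\nabla$ preserves a $k(X)[[s]]$-lattice, then its reduction modulo $s$ is a nilpotent $k(X)$-linear map.
\end{itemize}

By $(*)$, the leading coefficient of $u\theta+\varphi$ is nilpotent. By Lemma \ref{unique}.(3), it is a multiple of $\theta$. Hence
\[
m:=\max(|\varphi|,1)<|u| .
\]
Choose a rational frame $e_1,e_2$ of $E$, with $e_1\in M$ and $e_1\wedge e_2=1$, and write
\[
\nabla e_1=ae_1+ce_2,\qquad\nabla e_2=be_1-ae_2 .
\]
Then $|a|\leq m$ and $|b|=|u|$, and $c$ represents the second fundamental form. A direct computation gives
\[
\nabla^2e_2=\frac{b'}{b}\,\nabla e_2+q\,e_2,\qquad q=bc+a^2-a'+a\,\frac{b'}{b}.
\]
Suppose that $|q|>1$, and choose $\tau$ with $|\tau|^2=|q|$. Then $\tau^{-1}\nabla$ preserves the lattice with basis $e_2,\tau^{-1}\nabla e_2$, and its reduction is invertible. This contradicts $(*)$. Thus $|q|\leq1$, and so
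\[
|c|\leq m^2/|u|<m .
\]
If $|\varphi|>1$, this says that the leading coefficient of $\varphi$ preserves $M$, which Lemma \ref{unique}.(1) forbids. Hence $m=1$ and $|c|<1$, as required.
\end{proof}

\section{Arbitrary rank}\label{higher}

{\bf Notation in \S\ref{higher}.} We fix $\kappa'$ and write $\m R=\m R_{\kappa'}$. By Theorem \ref{ranktwo}, a general point $(E,\nabla)$ of $\m R$ has a stable underlying bundle, and it is isolated in its fiber over $\Bun_{SL_2}$.

\subsection{The regular nilpotent orbit}$\;$

\begin{pr}[{\bf Isolated connections}]\label{isolated}
Let $G$ and $\rho$ be as in Fact \ref{principal}, and let $(E,\nabla)$ be a general point of $\m R$. Then $\rho(\nabla)$ is an isolated point of the set of connections on $\rho(E)$ with nilpotent $p$-curvature.
\end{pr}
\begin{proof}
For any $SL_2$-bundle $E$, a $t$-connection on $\rho(E)$ can be written uniquely as $\rho(D)+\varphi$. Here $D$ is a $t$-connection on $E$, and $\varphi$ is a section of $\mathfrak m_E\otimes\omega$, where $\mathfrak m_E$ is the bundle associated with $\mathfrak m$.

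Let $\m Y$ be the reduced stack of the $(t,E,D,\varphi)$ such that $(t,E,D)\in\m M$ and $\rho(D)+\varphi$ has nilpotent p-curvature. It contains $\m H$ as a closed substack, with $\varphi=0$.

{\bf CLAIM:} \emph{$\m H$ is an irreducible component of $\m Y$.}

Let $y=(E,\theta)$ be a general point of the locus $\m U_\kappa\subset\m H$ given by Proposition \ref{limit}. The fiber $\m Y_0$ at $t=0$ has the same support as the stack defined by the equations $f_i(\rho(D)+\varphi)=0$. We bound the tangent space of the latter at $y$.

A tangent vector consists of a first order deformation $(E_\epsilon,\theta_\epsilon)$ of $y$ and of a section $\varphi$ of $\mathfrak m_E\otimes\omega$. In local trivializations, write $\theta_\epsilon=\theta+\epsilon\eta$. The field $\rho(\theta)$ is regular nilpotent at every point of $X$. By Fact \ref{principal}, the linearized equations say that $\eta+\varphi$ takes values in
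\[
[\theta,\g]=[\theta,\mathfrak{sl}_2]\oplus[\theta,\mathfrak m].
\]
The image of $\theta$ in $\Sym^{2m_i}E$ is the subbundle $\kappa^{-1}\otimes\Sym^{2m_i-1}E$. Hence
\[
\varphi\in\bigoplus_{i\geq2}H^0(\Sym^{2m_i-1}E\otimes\kappa).
\]
This space is zero by Proposition \ref{vanish}, because $m_i\geq2$ and $2m_i\leq2h-2<p$.

The condition on $\eta$ says that the deformation $(E_\epsilon,\theta_\epsilon)$ is locally trivial on $X$. Such deformations are classified by $H^1$ of the centralizer of $\theta$ in $\End_0E$, that is, by $H^1(\omega^{-1})$. The tangent space thus has dimension $n$.

It follows that $\dim_y\m Y_0\leq n$, so that $\dim_y\m Y\leq n+1$. Since $\m H$ has dimension $n+1$ and contains $y$, the CLAIM is proved.

The points of $\m H$ lying on no other component of $\m Y$ form a dense open $\Gm$-invariant subset. This subset contains a general point $(E,\nabla)$ of $\m R$. Near this point, the fiber $\m Y_1$ has the same support as $\m R$. We conclude by Theorem \ref{ranktwo}.
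\end{proof}

\subsection{Specialization to Frobenius pull-backs}$\;$

Let $(E,\nabla)\in\m R$ and $0\leq c<p$. The horizontal sections of $\Sym^cE$ lie in the kernel $F^*\kappa'^{-c}$ of its $p$-curvature, so they form the line bundle $\kappa'^{-c}$ on $X'$. The connection thus identifies
\begin{equation}\label{Q}
Q_c:=F_*(\Sym^cE)/\kappa'^{-c}
\end{equation}
with the sheaf of locally exact forms with values in $\Sym^cE$.

\begin{pr}[{\bf Theta divisors}]\label{theta}
We have $\chi(Q_c)=0$. For general $(E,\nabla)\in\m R$ and general $A\in\Pic^0(X')$, we have $H^0(X',Q_c\otimes A)=0$.
\end{pr}
\begin{proof}
Both $\Sym^cE$ and $\kappa'^{-c}$ have Euler characteristic $(c+1)(1-g)$.

Formula (\ref{Q}) makes sense for every extension class in the vector space $H^1_{dR}(X,F^*\kappa'^{-2})$, and it defines a family of vector bundles on $X'$ over this space. By semicontinuity, it is enough to prove the vanishing for one class.

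We take a general class in the subspace $H^1(X',\kappa'^{-2})$ of (\ref{conj}). Then $E=F^*E'$, where $E'$ is a general point of the divisor $\Theta_{\kappa'}$ for the curve $X'$. Since $c<p$, we have $\Sym^cE'/\kappa'^{-c}\simeq\Sym^{c-1}E'\otimes\kappa'$. We obtain an exact sequence
\[
0\to\Sym^{c-1}E'\otimes\kappa'\to Q_c\to\Sym^cE'\otimes B\to0,
\]
whose first term is zero if $c=0$.

By Proposition \ref{vanish}.(1), the bundle $E'$ specializes to a direct sum of line bundles of degree zero. The two outer terms then specialize to direct sums of degree zero twists of $\kappa'$ and of $B$. These have no sections after a general twist; for $B$, this is Fact \ref{ray}. Semicontinuity completes the proof.
\end{proof}

\subsection{From a Levi subgroup to the whole group}$\;$

\begin{tm}[{\bf Prescribed nilpotent $p$-curvature}]\label{main}
Let $X$ be a connected smooth projective curve of genus $g\geq2$ over an algebraically closed field of odd characteristic $p$. Let $(G,\mathbb O)$ be as in case (a) or (b) of \S\ref{intro}. Then a general point of the neutral component of $\Bun_G$ carries a connection whose $p$-curvature lies in $\mathbb O$ at every point of $X$.
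\end{tm}
\begin{proof}
We use the notation of Lemma \ref{levi}. Let $(E,\nabla)$ be a general point of $\m R$, and let $P_T$ be a general $T$-bundle of degree zero on $X'$. Give $F^*P_T$ its canonical connection. Let $(P,\nabla_P)$ be induced from $E\times F^*P_T$ along $SL_2\times T\to G$. The bundle $P$ lies in the neutral component, and the $p$-curvature of $\nabla_P$ lies in $\mathbb O$ everywhere.

We twist $(P,\nabla_P)$ by its local automorphisms, and show that the resulting bundles are dense.

{\bf Step 1: the twists.} The horizontal subbundle $F^*\kappa'^{-1}\subset E$ reduces $(P,\nabla_P)$ to the group $(U\rtimes\Gm)\times T$. This group normalizes $Z$, and by Lemma \ref{levi}.(3) it acts on $Z$ through $\Gm\times T$. Let $\m Z$ be the smooth affine group scheme over $X'$ obtained by twisting $Z$ by the $\Gm\times T$-bundle $(\kappa'^{-1},P_T)$.

Then $F^*\m Z$ is a subgroup scheme of $\Aut(P)$, and $\nabla_P$ induces on it the canonical connection. We obtain an embedding $\m Z\subset F_*\Aut(P)$ whose local sections preserve $\nabla_P$. Twisting by $\m Z$-torsors thus defines a representable morphism
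\[
f:\Bun_{\m Z}\longrightarrow\Bun_G .
\]
Each twist carries a connection which is \'etale locally isomorphic to $\nabla_P$, and whose $p$-curvature therefore lies in $\mathbb O$ everywhere. It is enough to prove that $f$ dominates the neutral component.

{\bf Step 2: dimensions.} Let $Q=F_*(\ad P)/\mathrm{Lie}\,\m Z$. For a character $\mu$ of $T$, let $A_\mu$ be the line bundle associated with $P_T$. The decomposition in Lemma \ref{levi}.(1) gives
\begin{equation}\label{sum}
\mathrm{Lie}\,\m Z=\bigoplus\kappa'^{-c}\otimes A_\mu,\qquad Q=\bigoplus Q_c\otimes A_\mu .
\end{equation}
In particular, $\mathrm{Lie}\,\m Z$ is the whole sheaf of horizontal sections of $\ad P$.

The stack $\Bun_{\m Z}$ is algebraic and smooth (\cite[Prop.~1]{He}). At the trivial torsor it has dimension $-\chi(\mathrm{Lie}\,\m Z)$. By Proposition \ref{theta} we have $\chi(Q)=0$, so this dimension is $-\chi(\ad P)=\dim\Bun_G$.

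It remains to prove that the fiber $\Sigma$ of $f$ over $P$ has dimension zero at the point $\sigma$ given by the trivial torsor.

{\bf Step 3: the fiber.} The algebraic space $\Sigma$ parametrizes the sections of $F_*\Aut(P)/\m Z$ over $X'$, and its tangent space at $\sigma$ is $H^0(X',Q)$. The connections on the twists define a morphism
\[
\gamma:\Sigma\longrightarrow\Conn(P),\qquad\gamma(\sigma)=\nabla_P .
\]
Up to sign, its differential at $\sigma$ is induced by $\nabla_P:Q\to F_*(\ad P\otimes\omega)$, which is injective. So $\gamma$ is quasi-finite near $\sigma$.

The torus $T$ is a constant subgroup scheme of $\m Z$. It acts on $\Sigma$, fixing $\sigma$, and on $\Conn(P)$, and $\gamma$ is equivariant. If $\mu$ is nontrivial, then $A_\mu$ is general in $\Pic^0(X')$, and $H^0(Q_c\otimes A_\mu)=0$ by Proposition \ref{theta}. By (\ref{sum}), the torus $T$ thus acts trivially on the tangent space at $\sigma$. Being linearly reductive, it acts trivially on all the infinitesimal neighborhoods of $\sigma$. Hence $\gamma$ maps a neighborhood of $\sigma$ into the fixed locus
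\[
\Conn(P)^T=\nabla_P+H^0(\mathfrak l_P\otimes\omega).
\]

By Lemma \ref{levi}.(2), this locus is the product of $\Conn(F^*P_T)$ and of the spaces of connections on the $L_i$-bundles induced by $E$. The $p$-curvature is computed factor by factor. In the first factor, nilpotent $p$-curvature means zero $p$-curvature. There are finitely many such connections, since only finitely many regular forms on $X$ are fixed by the Cartier operator. In each of the other factors, the component of $\nabla_P$ is isolated among the connections with nilpotent $p$-curvature, by Proposition \ref{isolated}.

All the points in the image of $\gamma$ have nilpotent $p$-curvature. Therefore $\gamma$ maps a neighborhood of $\sigma$ to the single point $\nabla_P$. As $\gamma$ is quasi-finite there, $\dim_\sigma\Sigma=0$.
\end{proof}

\begin{rmk}[{\bf Components that do not dominate}]\label{fails}
Let $d\geq1$ satisfy $2pd<g-1$, and let $N'$ be a general line bundle of degree $-d$ on $X'$. By (\ref{conj}), we have $\dim H^1_{dR}(X,F^*N'^2)=2g-2$. The corresponding connections form a family of dimension $g+(2g-3)=n$, so they fill a component of the space of nilpotent $SL_2$-connections. Their underlying bundles contain a line subbundle of degree $-pd$, and such bundles form a family of dimension at most $2g-2+2pd<n$. So, for fixed $p$ and large $g$, some components do not dominate.
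\end{rmk}

\begin{rmk}[{\bf What is not covered}]
Outside type $A$ there are nilpotent orbits which are not regular in any Levi subalgebra, and Theorem \ref{main} says nothing about them. We do not know whether the bounds on $p$ are optimal.
\end{rmk}

\begin{rmk}[{\bf Relation with earlier work}]$\;$
\begin{enumerate}
\item For vector bundles and the zero orbit, Theorem \ref{main} is the dominance of Frobenius pull-back, due to Osserman \cite{Os} and to Mehta and Pauly \cite{MP}. In this case, our Step 3 reduces to the familiar use of Raynaud's theorem at a direct sum of line bundles.
\item The description of $\m R_{\kappa'}$ by extension classes is in \cite{PP}. The first use of $(*)$ in the proof of Theorem \ref{ranktwo} is a form of their finiteness result \cite[Prop.~1.3]{PP} for very stable bundles. The bound on $q$ in the same proof imitates the cyclic vector estimates for $p$-adic differential equations (\cite{CD}).
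\item The degeneration of connections with nilpotent $p$-curvature to nilpotent Higgs bundles is due to Laszlo and Pauly \cite{LP}. The images of the stacks $\m N_a$ in the moduli space of bundles are studied by Pal and Pauly \cite{PaP}.
\end{enumerate}
\end{rmk}

\end{document}
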